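\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{The Donald--Flanigan problem for the exceptional reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $k$ be an algebraically closed field of characteristic $p>0$. If $p$ divides $|G|$, then $kG$ is not semisimple, although it is the reduction of an order in a semisimple algebra of characteristic zero. In 1974 Donald and Flanigan \cite{DF} asked whether this can be achieved without leaving characteristic $p$: does $kG$ have a flat deformation over $k[[t]]$ with separable generic fiber? The answer is known to be positive for abelian groups \cite{DF}, for groups whose Sylow $p$-subgroup is cyclic \cite{Sc1} or normal and abelian \cite{GS1}, for dihedral and generalized quaternion $2$-groups \cite{ES,BG,Gi}, and for some other metacyclic groups \cite{GA}.

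The group algebra of a finite reflection group comes with a deformation, the Hecke algebra, and this solves the problem for symmetric groups \cite{GS2}. In 2001 Gerstenhaber, Giaquinto and Schaps \cite{GGS} treated the dihedral groups and the types $B_n$, $D_n$. They left open the six groups
$$E_6,\ E_7,\ E_8,\ F_4,\ H_3,\ H_4.$$
The difficulty is that at a bad prime the Hecke algebra of such a group is not semisimple for any value of its parameters. In this paper we settle all six cases, and thus obtain the following result.

\begin{theorem}\label{main}
Let $W$ be a finite Coxeter group and $k$ an algebraically closed field of characteristic $p>0$. Then $kW$ has a flat deformation over $k[[t]]$ whose generic fiber is separable.
\end{theorem}

Our approach uses Hecke algebras as flat deformations of group algebras, as does Etingof's work \cite{Et} on Hecke algebras of orbifolds. There a group algebra is deformed by perturbing the relations $T^n=1$ around the reflection hypersurfaces. To prove flatness, he realizes the regular representation by an object $M$ over a different algebra, whose deformation is already known. The deformation is then carried along $M$, which is possible because ${\rm Ext}^1(M,M)={\rm Ext}^2(M,M)=0$ (\cite{Et}, Theorem 3.7 and Lemma 3.8).

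We use a similar mechanism, with a complex of projective modules in place of $M$. It allows a group with too few Hecke parameters to borrow deformations from another group. For instance, in characteristic $2$ the critical block for $E_8$ is deformed using the second parameter of $F_4$, and $H_4$ is deformed using the Hecke algebras of $D_4$ and of the complex reflection group $G_4$.

In Section 2 we prove three general lemmas on deformations. In Section 3 we treat Weyl groups, using Lusztig's asymptotic ring. Most of the work goes into $E_8$ at $p=2$. In Section 4 we treat $H_3$ and $H_4$, finish the proof of Theorem \ref{main}, and give some further examples.

\section{Smoothable algebras}

\subsection{Specialization}

Throughout the paper, $k$ is algebraically closed of characteristic $p$, and $k$-algebras are associative, unital and finite dimensional.

\begin{definition}
A {\it deformation} of a $k$-algebra $\Lambda$ is a $k[[t]]$-algebra $A$, free of finite rank, with $A/tA\cong\Lambda$. It is {\it separable} if $\overline{k((t))}\otimes A$ is semisimple. We call $\Lambda$ {\it smoothable} if it has a separable deformation.
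\end{definition}

Direct products and tensor products of smoothable algebras are clearly smoothable.

\begin{lemma}\label{spec}
(i) Smoothability is preserved and reflected by extensions of algebraically closed fields.

(ii) Let $R$ be a domain of characteristic $p$, let $F\supset R$ be an algebraically closed field, and let $H$ be an $R$-algebra which is free of finite rank. If $F\otimes_RH$ is smoothable, then so is $k\otimes_RH$ for every homomorphism $R\to k$.
\end{lemma}

\begin{proof}
Let ${\rm Alg}$ be the affine $\F_p$-scheme of algebra structures on a vector space of the given dimension. The separable algebras form an open subset $U$ (see \cite{Ga}). If a $k$-point of ${\rm Alg}$ is smoothable, then it lies in the closure $\overline U$. Conversely, through a $k$-point of $\overline U$ there passes an irreducible curve in ${\rm Alg}_k$ which meets $U$. Normalizing and completing this curve, we get a separable deformation. Thus smoothability means membership in $\overline U$, which gives (i). For (ii), the preimage of $\overline U$ under ${\rm Spec}\,R\to{\rm Alg}$ is closed and contains the generic point.
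\end{proof}

\subsection{Transport of deformations}

By a {\it perfect complex} we mean a bounded complex of finitely generated projective right modules. Morphisms between such complexes are taken up to homotopy. The next lemma plays the role of Lemma 3.8 in \cite{Et}. For tilting complexes the lifting argument is due to Rickard \cite{Ri1}; see also \cite{Sc2}.

\begin{lemma}\label{transport}
Let $\Lambda$ be smoothable, and let $T$ be a perfect complex over $\Lambda$ with $\Hom(T,T[i])=0$ for $i\ne0$. Then $\End(T)$ is smoothable. In particular, smoothability passes to direct factors and to Morita equivalent algebras.
\end{lemma}

\begin{proof}
Let $A$ be a separable deformation of $\Lambda$. Lift the terms of $T$ to projective $A$-modules, and lift the differential to a map $d$. Suppose that $d^2\equiv0$ modulo $t^n$. Then $d^2/t^n$ reduces to a chain map $T\to T[2]$, which is null-homotopic. Correcting $d$ by $t^n$ times a homotopy, we get $d^2\equiv0$ modulo $t^{n+1}$. In the limit we obtain a perfect complex $\widetilde T$ over $A$ which lifts $T$.

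The complex $\Hom^\bullet_A(\widetilde T,\widetilde T)$ consists of free $k[[t]]$-modules of finite rank, and its reduction has cohomology only in degree $0$. Hence it is homotopy equivalent to a free module in degree $0$, and $\End(\widetilde T)$ is a deformation of $\End(T)$. Over $\overline{k((t))}$ it becomes the endomorphism algebra of a complex over a semisimple algebra, so it is semisimple.
\end{proof}

\subsection{Orders of defect one}

Let $\cO$ be the ring of Witt vectors of $k$, and let $K$ be its field of fractions. An $\cO$-order $\Lambda$ in $\prod_i\Mat_{n_i}(K)$ is {\it symmetric with Schur elements} $c_i\in K^\times$ if it is its own dual lattice for the form $\tau(xy)$, where $\tau=\sum_ic_i^{-1}\tr_i$. The structure theory behind the next lemma is that of blocks of defect one (compare \cite{Ge}).

\begin{lemma}\label{one}
If $\Lambda$ is symmetric and all $c_i$ have valuation at most $1$, then $k\otimes\Lambda$ is smoothable.
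\end{lemma}

\begin{proof}
After a conjugation, $\Lambda\subset\Delta:=\prod_i\Mat_{n_i}(\cO)$. Taking duals, we get $\prod_ic_i\Mat_{n_i}(\cO)\subset\Lambda$. So $c_i\in\cO$, and the factors for which $c_i$ is a unit split off. We may therefore assume that all $c_i$ have valuation $1$.

Then $\Lambda$ is the preimage of a subalgebra $S\subset\Delta/p\Delta$, and $S=S^\perp$ for the nondegenerate form induced by $p\tau(xy)$. Choose a composition series of each $S$-module $k^{n_i}$. Let $\mathfrak p\supset S$ be the algebra of all elements preserving these flags, and let $\mathfrak n$ be its radical. Then $\mathfrak n=\mathfrak p^\perp\subset S^\perp=S$.

We have $\mathfrak p/\mathfrak n=\prod_j\End_k(E_j)$, where the $E_j$ are the successive quotients of the flags. Choose bases adapted to the flags in which isomorphic $S$-modules $E_j$ are given by the same matrices. By the density theorem, $S$ consists of all block triangular matrices whose diagonal blocks agree on isomorphic $E_j$.

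Lift these bases to $\cO$. The same conditions define a subring $S_\Z$ of $\Delta_\Z=\prod_i\Mat_{n_i}(\Z)$, which is a direct summand as an abelian group. Hence $S_\Z[x]+x\Delta_\Z[x]$ is a $\Z[x]$-algebra which is free as a module. Its base change along $x\mapsto p\in\cO$ is $\Lambda$. Its base change along $x\mapsto t\in k[[t]]$ is therefore a deformation of $k\otimes\Lambda$, with generic fiber $\prod_i\Mat_{n_i}(k((t)))$.
\end{proof}

\section{Weyl groups}

\subsection{Equivariant bundles on finite sets}\label{bundles}

We recall a construction of Lusztig (\cite{Lu3}, Section 2). Let $\Gamma$ be a finite group. For finite $\Gamma$-sets $X,X'$ put
$$\Hom(X,X')=\cO\otimes K_\Gamma(X'\times X),$$
where $K_\Gamma$ is the Grothendieck group of equivariant complex vector bundles. Composition is given by convolution. Let $\cP(\Gamma)$ be the idempotent completion of this category. It has the Krull--Schmidt property. We write $\add X$ for the subcategory of summands of sums of copies of $X$. It is equivalent to the category of finitely generated projective $\End(X)$-modules.

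Fix an embedding of the cyclotomic numbers into $\overline K$. For $g\in\Gamma$ with centralizer $Z_g$, there is a functor $X\mapsto X(g)$ from $\cP(\Gamma)$ to $\overline KZ_g$-modules. It sends a $\Gamma$-set to $\overline K[X^g]$, and a bundle $E$ to the matrix $(\tr(g,E_{x',x}))$. Let $\xi=(g,\sigma)$ run through the conjugacy classes of pairs in which $\sigma$ is an irreducible representation of $Z_g$. Put
$$X_\xi=\Hom_{Z_g}(\sigma,X(g)),\qquad f_\xi=|Z_g|/\dim\sigma.$$
We will use three properties of this category.

(P1) By character theory, $\overline K\otimes\Hom(X,X')=\bigoplus_\xi\Hom(X_\xi,X'_\xi)$.

(P2) The trace $\tau_X=\sum_\xi f_\xi^{-1}\tr_{X_\xi}$ on $\End(X)$ takes values in $\cO$, and $\tau_X(\beta\alpha)$ is a perfect pairing between $\Hom(X,X')$ and $\Hom(X',X)$. Indeed, for $\Gamma$-sets we have $\tau_X(E)=\dim(\bigoplus_xE_{x,x})^\Gamma$. So the irreducible bundles and their transposed duals form dual bases.

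(P3) The space $X(1)$ contains a functorial $\cO\Gamma$-lattice $X^\circ$, equal to $\cO[X]$ for a $\Gamma$-set. For the free orbit we have $K_\Gamma(X\times\Gamma)=\Z[X]$. Hence $\add\Gamma$ is the category of finitely generated projective $\cO\Gamma$-modules. For $P$ in this category, $\Hom(P,X)=\Hom_{\cO\Gamma}(P,X^\circ)$, and $P(g)=0$ for $g\ne1$.

\subsection{The asymptotic ring}\label{asym}

Let $W$ be an irreducible Weyl group, $\cH$ its Hecke algebra over $\Z[v^{\pm1}]$, and $J=\prod_cJ_c$ its asymptotic ring, where $c$ runs through the two-sided cells. We need the following results.

(J1) There is a homomorphism $\phi:\cH\to J[v^{\pm1}]$ which commutes with diagram automorphisms. Its determinant has leading coefficient $\pm1$, so $\phi$ becomes an isomorphism over $k(v)$. At $v=1$ it gives an isomorphism $\Q W\cong\Q\otimes J$. See \cite{Lu2}, Section 2, and \cite{Ro}.

(J2) To each $c$ is attached a finite group $\Gamma_c$. The order $\cO\otimes J_c$ is symmetric, and its Schur elements divide $|\Gamma_c|$. The group $\Gamma_c$ is trivial in type $A$. It is $(\Z/2)^d$ in types $B$ and $D$, with $d\le1$ for $D_4$. In the exceptional types it is $1$, $S_2$ or $S_3$, except for one cell of $F_4$ with $\Gamma_c=S_4$ and one cell of $E_8$ with $\Gamma_c=S_5$. See \cite{Lu1}, Chapter 4, and \cite{Lu3}.

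(J3) To each left cell in $c$ is attached a conjugacy class of subgroups $H\subset\Gamma_c$ (\cite{Lu3}, Section 3). Let $Y_c$ be the disjoint union of the sets $\Gamma_c/H$ over all left cells. Then $J_c\cong K_{\Gamma_c}(Y_c\times Y_c)$, except possibly for three cells of $E_7$ and $E_8$ with $\Gamma_c=S_2$. This was conjectured by Lusztig and proved in \cite{BFO}, Theorem 4.

(J4) The subgroups which occur for $\Gamma_c=S_4$ are
$$S_2,\quad S_3,\quad S_4,\quad S_2\times S_2,\quad D_8.$$
For $\Gamma_c=S_5$ they are these five together with $S_3\times S_2$ and $S_5$. Here $D_8$ is dihedral of order $8$, and the others are Young subgroups. In types $B$ and $D$ the set of subgroups depends only on $d$, up to an automorphism of $\Gamma_c$; it is indexed by the crossingless matchings of $2d+2$ points. Every $d$ occurs in type $B$. See \cite{Lu3}, Section 3, and \cite{Lu4}.

\subsection{Groups with two classes of reflections}

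\begin{proposition}\label{two}
If $W$ is of type $B_n$ or $F_4$, then $k\otimes J_c$ is smoothable for all $c$.
\end{proposition}

\begin{proof}
Let $\cH_{u,v}$ be the Hecke algebra over $\Z[u^{\pm1},v^{\pm1}]$, with one parameter for each class of reflections. It is symmetric, and split semisimple over $\Q(u,v)$. Its Schur elements are Laurent polynomials. The greatest common divisor of the coefficients of each of them is $1$ in type $B_n$, and divides $6$ in type $F_4$. This is read off from the generic degrees in \cite{Ca}, Section 13.5; see also \cite{GJ}, Section 1.3.

Let $F$ be an algebraic closure of $\F_p(u,v)$, and lift $u,v$ to the Witt vectors of $F$. There the Schur elements have valuation at most $1$. So $F\otimes\cH_{u,v}$ is smoothable by Lemma \ref{one}. By Lemma \ref{spec}(ii), so is its specialization at $u=v$ over $\overline{k(v)}$, which is $\overline{k(v)}\otimes J$ by (J1). It remains to apply Lemma \ref{spec}(i) and to pass to direct factors.
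\end{proof}

\subsection{The smoothability theorem}

\begin{theorem}\label{weyl}
For every irreducible Weyl group, $k\otimes J$ is smoothable. Consequently, so is the specialization of $\cH$ at any $v\in k^\times$, and in particular $kW$.
\end{theorem}

\begin{proof}
The second statement follows from the first by (J1) and Lemma \ref{spec}. For the first, fix a cell $c$.

Types $B$ and $F_4$ are covered by Proposition \ref{two}. Up to Morita equivalence, $K_\Gamma(Y\times Y)$ depends only on $\Gamma$ and on the set of stabilizers of points of $Y$. So by (J3) and (J4), every $J_c$ of type $D$ is Morita equivalent to one of type $B$, and Lemma \ref{transport} applies.

In the other types, (J2) and Lemma \ref{one} apply whenever $p^2\nmid|\Gamma_c|$. This leaves only the cell of $E_8$ with $\Gamma_c=S_5$, for $p=2$. That case is Proposition \ref{e8} below.
\end{proof}

\subsection{The big cell of $E_8$}

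In this subsection $p=2$. Let $Y$ be the $S_5$-set attached to the cell of $E_8$ with group $S_5$. Let $Y'$ be the $S_4$-set attached to the cell of $F_4$ with group $S_4$. By Proposition \ref{two}, $k\otimes\End(Y')$ is smoothable.

\begin{proposition}\label{e8}
The algebra $k\otimes\End(Y)$ is smoothable.
\end{proposition}

We will split off a factor of defect at most one, and realize the other factor as the endomorphism algebra of a complex in $\add Y'$. This complex is modeled on the derived equivalence between the principal $2$-blocks of $S_4$ and $S_5$ (see \cite{CR}), but we prove everything we need about it. Representations of symmetric groups are labeled by partitions.

\begin{proof}
{\bf Step 1: a central idempotent.} Consider two elements of $\End(Y)$. The first, $\Pi$, is supported on the diagonal, and its fiber is the permutation representation $\mathbb C^5$. The second, $\Omega$, has as its fiber at $(y',y)$ the span of the transpositions taking $y$ to $y'$.

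On $Y(g)$, the element $\Pi$ acts by the number of fixed points of $g$ in $\{1,\dots,5\}$. This number is odd exactly when $g$ is a $2$-element. The element $\Omega$ acts on $Y(g)$ as the sum of the transpositions in $Z_g$. So $\Pi$ and $\Omega$ are central, and have integer eigenvalues. By Hensel's lemma, there is a central idempotent $b\in\End(Y)$ which acts as $1$ on $Y_\xi$ if $\Pi$ is odd and $\Omega$ is even there, and as $0$ otherwise.

If $Y_{(g,\sigma)}\ne0$, then $\sigma(g)=1$. Also $Y_{(1,(1^5))}=0$, since every stabilizer contains a transposition. The eigenvalues of $\Omega$ are as follows.
\begin{itemize}
\item For $g=1$, the eigenvalue is the sum of the contents of $\sigma$. It is odd exactly for $(4,1)$ and $(2,1^3)$.
\item For $g=(12)$ we have $Z_g/\langle g\rangle=S_3$. The eigenvalue is $4$, $-2$, $1$ on the trivial, sign and two-dimensional representations, respectively.
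\item For $g=(12)(34)$ it is $\pm2$, and for $g=(1234)$ it is $0$.
\end{itemize}
Hence the pairs $\xi$ which occur in $(1-b)Y$ have $f_\xi\in\{5,6,30\}$. By (P2) and Lemma \ref{one}, $k\otimes\End((1-b)Y)$ is smoothable; the generic fiber is split by (J1).

It remains to treat $\Lambda=\End(bY)$. The simple $\overline K\otimes\Lambda$-modules are the nonzero spaces $M_\xi=(bY)_\xi$. We write $M_\lambda$ for $M_{(1,\lambda)}$. This space can be nonzero only for $\lambda=(5),(3,2),(3,1,1),(2,2,1)$.

\medskip
{\bf Step 2: two objects of $\add Y'$.} The algebra $\cO S_3$ has a block $\Mat_2(\cO)$, corresponding to the partition $(2,1)$. Let $e$ be a primitive idempotent of this block, and put $P=\cO S_4e\in\cP(S_4)$. The module $P$ has constituents $(3,1),(2,2),(2,1,1)$. It has rank $8$, so it is the indecomposable projective module belonging to the two-dimensional simple $kS_4$-module. Thus $\cO S_4=P^{\oplus2}\oplus P_0$, where $P_0$ is indecomposable and contains the constituent $(1^4)$.

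The image of $1+(12)$ in $\Mat_2(\cO)$ is nonzero modulo $2$, so $e$ lies in the two-sided ideal generated by $1+(12)$. As an endomorphism of the free orbit, $1+(12)$ factors through $S_4/S_2$. Hence $P\in\add(S_4/S_2)\subset\add Y'$.

Let $N\in\cP(S_4)$ be the restriction of $bY$. It carries an action of $\Lambda$. The stabilizers of $S_4$ on $S_5/H$ are conjugate to the stabilizers of $H$ on $\{1,\dots,5\}$. For the seven groups $H$ in (J4), each of these is trivial or is one of the five subgroups listed for $S_4$. So $N$ is a sum of objects of $\add Y'$ and copies of $P_0$. By the branching rule, $N(1)$ does not contain $(1^4)$. Therefore $N\in\add Y'$.

\medskip
{\bf Step 3: the complex.} By (P3), the lattice $U=\Hom(P,N)$ equals $e(bY)^\circ$. It carries an action of $\Lambda$. It also carries a commuting action of the following elements, which centralize $S_3$:
$$s=(45),\qquad x_4=\sum_{i<4}(i\,4),\qquad x_5=\sum_{i<5}(i\,5).$$
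Let $U^+\subset U$ be the lattice of $s$-invariants, and put $Q=U^+\otimes_\cO P$. The evaluation map $d:Q\to N$ commutes with $\Lambda$. Define
$$T=(Q\xrightarrow{\ d\ }N),$$
placed in degrees $-1$ and $0$. This is a complex in $\add Y'$, equipped with a homomorphism $\Lambda\to\End(T)$.

We claim that
\begin{equation}\label{gen}
U=U^++x_4U^+.
\end{equation}
The relation $sx_4=x_5s-1$ gives
$$(1+x_5-x_4)u=x_5(1+s)u-(1+s)x_4u\in x_5U^++U^+\qquad(u\in U).$$
The eigenvalues of $x_4$ and $x_5$ on $U$ are the contents of boxes of $\lambda/(2,1)$, where $\lambda=(3,2),(3,1,1),(2,2,1)$. These contents lie in $\{2,0,-2\}$. Since $x_4$ and $x_5$ commute, $1+x_5-x_4$ is invertible on $U$, and so $U=U^++x_5U^+$. Finally, $x_4+x_5$ commutes with $s$, so it preserves $U^+$. This proves \eqref{gen}.

The action of $x_4$ on $U$ is induced by an endomorphism of $P$. So \eqref{gen} shows that every morphism $P\to N$ factors through $d$. Hence in the complex
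$$\Hom^\bullet(T,T)=\bigl(\Hom(N,Q)\to\End(Q)\oplus\End(N)\to\Hom(Q,N)\bigr)$$
the second map is surjective. Equip the middle term with the form given by $\tau_T=\tau_N-\tau_Q$. By (P2), this form is perfect, and the first map is dual to the second. So the first map is split injective.

It follows that $\Hom^\bullet(T,T)$ is homotopy equivalent to a lattice $\End(T)$ in degree $0$, and that $\tau_T$ defines a perfect form on this lattice.

\medskip
{\bf Step 4: the endomorphism algebra.} We now compute the cohomology of the complexes $T_{\xi'}$ as $\Lambda$-modules, where $\xi'$ runs through the pairs for $S_4$. By Pieri's rule,
$$\overline K\otimes U^+=M_{(3,2)}\oplus M_{(3,1,1)}\oplus M_{(2,2,1)}.$$
This is the space $Q_{\xi'}$ when $\xi'$ is one of the three constituents of $P$, and $Q_{\xi'}=0$ otherwise. For these three $\xi'$, the map $Q_{\xi'}\to N_{\xi'}$ is surjective by Step 3. By the branching rule, $N_{\xi'}$ is the sum of two of the three summands, so the kernel is the third one.

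For $g\ne1$, we have $T(g)=N(g)$. This is zero if $g$ has order $3$. Each class of $2$-elements of $S_5$ meets $S_4$ in a single class. The centralizers of $(12)(34)$ and of $(1234)$ are the same in the two groups. For $g=(12)$, the two characters which occur in $bY$ restrict to distinct characters of the centralizer in $S_4$.

So apart from zero, the cohomology of $T_{\xi'}$ is a single module $M_\xi$ in a single degree, according to the following table.
$$
\begin{array}{c|c|c|c|c}
\xi&f_\xi&\xi'&f_{\xi'}&\text{degree}\\ \hline
(1,(5))&120&(1,(4))&24&0\\
(1,(3,2))&24&(1,(2,1,1))&8&-1\\
(1,(3,1,1))&20&(1,(2,2))&12&-1\\
(1,(2,2,1))&24&(1,(3,1))&8&-1\\
((12),\sigma),\ \dim\sigma=1&12&((12),{\rm Res}\,\sigma)&4&0\\
((12)(34),\sigma)&8&((12)(34),\sigma)&8&0\\
((1234),\sigma)&4&((1234),\sigma)&4&0
\end{array}
$$
Every simple module $M_\xi$ appears exactly once. Thus by (P1), the map $\Lambda\to\End(T)$ becomes an isomorphism over $\overline K$.

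The restriction of $\tau_T$ to $\Lambda$ is $\sum_\xi\pm f_{\xi'}^{-1}\tr_{M_\xi}$. By the table, all the ratios $f_\xi/f_{\xi'}$ are $2$-adic units. The form given by $\tau_{bY}$ has unit discriminant on $\Lambda$, hence so does the form given by $\tau_T$. The latter also has unit discriminant on the lattice $\End(T)\supset\Lambda$, which has the same rank. Therefore $\Lambda=\End(T)$.

\medskip
{\bf Step 5: conclusion.} View $T$ as a perfect complex over $\End(Y')$, and reduce it modulo $2$. By Steps 3 and 4, the reduction has no morphisms to its nonzero shifts, and its endomorphism algebra is $k\otimes\Lambda$. Since $k\otimes\End(Y')$ is smoothable, Lemma \ref{transport} shows that $k\otimes\Lambda$ is smoothable.
\end{proof}

\section{The noncrystallographic groups}

\subsection{Groups of quaternions}

Let $G\cong SL_2(\F_5)$ be the binary icosahedral group of unit quaternions. Let $G'\cong SL_2(\F_3)$ be its binary tetrahedral subgroup. For $L=G$ or $G'$, put
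$$L^\wr=\bigl((L\times L)/\langle(-1,-1)\rangle\bigr)\rtimes\langle\sigma\rangle,$$
where the involution $\sigma$ switches the factors. This group acts faithfully on the quaternions, by the maps $x\mapsto axb^{-1}$ and $x\mapsto\bar x$. It is classical that $G^\wr=W(H_4)$.

The group $G'^{\wr}$ has order $576$. It preserves the set $G'$, which is a root system of type $D_4$, and it contains the reflections $x\mapsto-a\bar xa$ for $a\in G'$. Hence $G'^\wr=W(D_4)\rtimes C_3$, where the cyclic group $C_3$ stabilizes a chamber and acts by diagram automorphisms.

\begin{lemma}\label{aux}
For $p=2$, the algebras $kG'$ and $kG'^\wr$ are smoothable.
\end{lemma}

\begin{proof}
The group $G'$ is isomorphic to the complex reflection group $G_4$. Its Hecke algebra over $\Z[a^{\pm1},b^{\pm1},c^{\pm1}]$ has generators $s_1,s_2$ and relations
$$s_1s_2s_1=s_2s_1s_2,\qquad(s_i-a)(s_i-b)(s_i-c)=0.$$
This algebra is free of rank $24$ (see \cite{Ma}). It specializes to $kG'$ when $a,b,c$ are the three cube roots of unity.

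The simple representations of the braid group $B_3$ in small dimension are classified in \cite{TW}, over any algebraically closed field. By that classification, over $\overline{k(a,b,c)}$ each nonempty subset $I\subset\{a,b,c\}$ is the spectrum of $s_1$ on a simple module of dimension $|I|$. Since $3\cdot1^2+3\cdot2^2+3^2=24$, the generic algebra is semisimple. So $kG'$ is smoothable by Lemma \ref{spec}.

Now let $\cH$ and $J$ be the Hecke algebra and the asymptotic ring of $D_4$. The algebra $\cH\rtimes C_3$ specializes to $kG'^\wr$. By (J1), over $k(v)$ it is isomorphic to $k(v)\otimes J\rtimes C_3$. So by Lemma \ref{spec}, it is enough to check that Lemma \ref{one} applies to the order $\cO\otimes J\rtimes C_3$ in $KG'^\wr$.

We first show that $KG'^\wr$ is split. Let $V$ be a $C_3$-stable irreducible representation of $W(D_4)$ over $\Q$, and let $\gamma$ be an intertwiner for a generator of $C_3$. Then $\gamma^3=\alpha\in\Q^\times$, and $\gamma$ multiplies the invariant inner product by some $\mu\in\Q^\times$. Thus $\mu^3=\alpha^2$, and $\alpha=(\alpha/\mu)^3$ is a cube. So $V$ extends to $G'^\wr$ over $\Q$. Since $K$ contains the cube roots of unity, splitness follows by Clifford theory.

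Extend the trace of $J$ by zero to the other two components of the crossed product. This makes our order symmetric. Its Schur elements are those of $J$, multiplied by $3$ for the extended characters and by $1$ for the induced ones. By (J2), they have valuation at most $1$.
\end{proof}

\subsection{A complex for the binary icosahedral group}

Let $p=2$. We have $kA_5=\overline B\times\Mat_4(k)$, where $\overline B$ is the principal block. We use the following result of Rickard (\cite{Ri2}, Section 3): there is a complex of $(\overline B,kA_4)$-bimodules
$$\overline C=(\overline Q\to\overline B),$$
with $\overline Q$ a projective bimodule, such that the natural map $\overline B\to\Hom^\bullet_{kA_4}(\overline C,\overline C)$ is a quasi-isomorphism.

Let $R$ be the group algebra of the central subgroup $\{\pm1\}\subset G'\subset G$, and put $\Lambda=kG'\times R$. Below, the two actions of $R$ on a bimodule are assumed to agree.

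\begin{lemma}\label{lift}
There is a complex $C$ of $(kG,\Lambda)$-bimodules, perfect over $\Lambda$, such that the natural map $kG\to\Hom^\bullet_\Lambda(C,C)$ is a homotopy equivalence of complexes of $R$-modules.
\end{lemma}

\begin{proof}
The algebra $kG$ is free over the local ring $R$, and its reduction modulo the maximal ideal of $R$ is $kA_5$. Lifting idempotents and matrix units, we get $kG=B\times\Mat_4(R)$.

Lift $\overline Q$ to a projective module $Q$ over $B\otimes_R(kG')^{\rm op}$. By projectivity, the differential of $\overline C$ lifts to a bimodule map $Q\to B$. The resulting complex $C_0$ is perfect over $kG'$. The map $B\to\Hom^\bullet_{kG'}(C_0,C_0)$ is a map of bounded complexes of finitely generated free $R$-modules. It is a quasi-isomorphism modulo the maximal ideal, so it is a homotopy equivalence.

Now take $C=C_0\oplus R^4$, where $R^4$ is regarded as a $(\Mat_4(R),R)$-bimodule.
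\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since smoothability is preserved by tensor products, we may assume that $W$ is irreducible. Weyl groups are covered by Theorem \ref{weyl}, and dihedral groups by \cite{GGS}. It remains to consider $W(H_3)=A_5\times C_2$ and $W(H_4)=G^\wr$.

Suppose that $p$ is odd. Then $W(H_3)$ and $G$ have cyclic Sylow $p$-subgroups, so their group algebras are smoothable by \cite{Sc1}. If $A$ is a separable deformation of $kG$, then $(A\otimes_{k[[t]]}A)\rtimes\langle\sigma\rangle$ is a separable deformation of $k[(G\times G)\rtimes\langle\sigma\rangle]$, because $2$ is invertible. The algebra $kG^\wr$ is a direct factor of this group algebra, so it is smoothable.

Suppose that $p=2$. The groups $A_4$ and $C_2$ have normal abelian Sylow $2$-subgroups, so $kA_4$ and $kC_2$ are smoothable by \cite{GS1}. Lemma \ref{transport}, applied to $\overline C$, shows that $\overline B$ is smoothable. Hence so is $kW(H_3)=kA_5\otimes kC_2$.

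For $H_4$ we pass to wreath products, in the manner of Marcus \cite{Mar}. For an $R$-algebra $A$, put
$$A_2=A\otimes_RA,\qquad A^\wr=A_2\rtimes\langle\sigma\rangle.$$
Then $(kG)^\wr=kW(H_4)$, and
$$\Lambda^\wr\cong kG'^\wr\times\Mat_2(kG')\times(R\otimes kC_2).$$
So $\Lambda^\wr$ is smoothable by Lemma \ref{aux}.

Let $D=C\otimes_RC$. This is a perfect complex over $\Lambda_2$. By Lemma \ref{lift}, the map
$$(kG)_2\to\Hom^\bullet_{\Lambda_2}(D,D)=\Hom^\bullet_\Lambda(C,C)\otimes_R\Hom^\bullet_\Lambda(C,C)$$
is a homotopy equivalence. Let $\sigma$ act on $D$ by switching the factors; no signs are needed in characteristic $2$. Put $T=D\otimes_{\Lambda_2}\Lambda^\wr$. This is a perfect complex over $\Lambda^\wr$, and $(kG)^\wr$ acts on it by the rule $\sigma(x\otimes y)=\sigma(x)\otimes\sigma y$.

As a complex over $\Lambda_2$, we have $T=D\oplus\sigma D$. So by adjunction,
$$\Hom^\bullet_{\Lambda^\wr}(T,T)=\Hom^\bullet_{\Lambda_2}(D,D)\oplus\sigma\Hom^\bullet_{\Lambda_2}(D,D).$$
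Hence the map $(kG)^\wr\to\Hom^\bullet_{\Lambda^\wr}(T,T)$ is a quasi-isomorphism. By Lemma \ref{transport}, $kW(H_4)$ is smoothable. This completes the proof. \qed

\subsection{Examples and remarks}

\begin{example}
Schaps \cite{Sc3} has discussed $SL_2(\F_3)$ as a possible counterexample to the Donald--Flanigan conjecture. Lemma \ref{aux} shows that its group algebra is smoothable for $p=2$. For $p=3$ this follows from \cite{Sc1}.
\end{example}

\begin{example}
Let $p=2$. By Lemmas \ref{aux}, \ref{lift} and \ref{transport}, $kSL_2(\F_5)$ is smoothable. Every block whose defect group is the quaternion group $Q_8$ is Morita equivalent to $kQ_8$, to $kSL_2(\F_3)$, or to the principal block of $kSL_2(\F_5)$ (see \cite{Er}). The first algebra was treated in \cite{BG}. Thus all such blocks are smoothable.
\end{example}

\begin{remark}
In the strong form of the problem (see \cite{BG}), one also asks that the matrix blocks of the generic fiber have the same sizes as those of $\mathbb CW$. We have not kept track of these sizes, and Theorem \ref{main} makes no assertion about them.
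\end{remark}

\end{document}
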